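\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\AF}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
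\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sEnd}{\mathcal{E}nd}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gl}{gl.dim}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\CH}{CH}

\begin{document}

\title{Noncommutative resolutions of normal $\TT$-varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Mathematics Subject Classification}: 14A22, 14B05, 14L30, 16E10.\\
\indent{\it Key words}: $\TT$-varieties, rational singularities, noncommutative resolutions, conic modules}

\begin{abstract}
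A noncommutative resolution of an affine variety is the endomorphism ring of a faithful module, provided this ring has finite global dimension. We prove that a normal affine variety with a torus action of complexity one has a noncommutative resolution if and only if it has rational singularities. The same holds in complexity two when there is a non-constant invariant function, and can fail otherwise. In both cases existence is decided by a vanishing condition on the polyhedral divisor. The main tool is a descent theorem for resolutions given by sheaves of rank one along morphisms with one-dimensional fibers.
\end{abstract}

\maketitle

\section*{Introduction}

We work over an algebraically closed field $k$ of characteristic zero. By a $\TT$-variety we mean a normal variety $X$ on which an algebraic torus $\TT$ acts effectively. Its complexity is $\dim X-\dim\TT$. Altmann and Hausen \cite{AH06} describe affine $\TT$-varieties by polyhedral divisors $\DD$ on varieties $Y$ whose dimension is the complexity. Liendo \cite{Lie09} showed how to read from $(Y,\DD)$ whether $X$ has rational singularities; see also \cite{LS13}. Here we show that in small complexity his condition decides a question about the category of modules on $X$.

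Following Dao, Iyama, Takahashi and Vial \cite{DITV15}, we say that a finitely generated faithful $A$-module $G$ gives a \emph{noncommutative resolution} of $X=\spec A$ if $\End_A(G)$ has finite global dimension. They ask which rings have one \cite[Question 1.2]{DITV15}. For an excellent henselian normal surface singularity with algebraically closed residue field, they show that existence is equivalent to rationality \cite[Corollary 3.3]{DITV15}; the existence part rests on \cite{IW10}. In higher dimension, \v{S}penko and Van den Bergh constructed resolutions of quotient singularities for reductive groups and of toric varieties \cite{SVdB17}; see also \cite{FMS19}. Our main result gives the analogue of the surface theorem for $\TT$-varieties of any dimension.

\smallskip
{\it Let $X=\spec A$ be a $\TT$-variety of complexity one, or of complexity two with $A^{\TT}\neq k$. Then $X$ has a noncommutative resolution if and only if $X$ has rational singularities.}
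\smallskip

We do not assume that $X$ is log terminal or $\QQ$-Gorenstein, or that its singularities are isolated. The hypothesis $A^{\TT}\neq k$ cannot be dropped. The module we construct is torsion free and has $A$ as a direct summand. Some authors require a reflexive module. We obtain one only under an additional hypothesis, and we make no claim about crepancy.

The substance of the theorem is the existence statement. There is a contraction $\varphi:\tX\to X$ with $\tX$ toroidal, and in our situation its fibers have dimension at most one. Van den Bergh's construction \cite{VdB04} gives a tilting bundle on $\tX$, but its endomorphism ring has infinite global dimension when $\tX$ is singular. The conic modules of the toric charts extend to a sheaf which resolves $\tX$ locally, but its sheaf of endomorphisms may have higher cohomology. We combine the two, twist the summands by increasing powers of an ample line bundle, and remove the remaining cohomology by universal extensions. This works because each conic sheaf has only scalar endomorphisms. Successive universal extensions were used to build tilting bundles by Toda and Uehara \cite{TU10} and by Hille and Perling \cite{HP14}. The closest earlier construction we know is that of \cite{SVdB20} for three-dimensional toric singularities. For recent work on tilting bundles in relative dimension one, see \cite{Tom26}.

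The paper is organized in three sections. Section 1 collects the facts we use. In Section 2 we construct the conic sheaves (Proposition \ref{conic}) and prove the descent theorem (Theorem \ref{descent}), which involves no torus action. We deduce the criterion in terms of $(Y,\DD)$ in Theorem \ref{main} and discuss reflexivity in Proposition \ref{refl}. In Section 3 we make the criterion explicit in complexity one and two and give examples.

\section{Preliminaries}

\subsection{Polyhedral divisors}

Let $M$ be the character lattice of $\TT$ and $N$ its dual. Fix a pointed polyhedral cone $\sigma\subseteq N_\QQ$ with dual cone $\sigma^\vee\subseteq M_\QQ$, and put $\sigma^\vee_M=\sigma^\vee\cap M$. Let $Y$ be a normal variety, projective over an affine variety. A $\sigma$-polyhedral divisor on $Y$ is a sum $\DD=\sum_{j=1}^{\ell}\Delta_j\cdot D_j$, where the $D_j$ are distinct prime divisors and each $\Delta_j\subseteq N_\QQ$ is the Minkowski sum of a polytope and $\sigma$. For $m\in\sigma^\vee$ we set
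$$h_j(m)=\min\langle m,\Delta_j\rangle,\qquad \DD(m)=\sum_j h_j(m)D_j .$$
Then $\DD(m+m')\geq\DD(m)+\DD(m')$. One calls $\DD$ \emph{proper} if $\DD(m)$ is $\QQ$-Cartier and semiample for all $m\in\sigma^\vee$, and big for $m$ in the interior. As in \cite{Lie09}, a proper $\DD$ is \emph{smooth} if $Y$ is smooth and $\sum D_j$ has simple normal crossings.

For a $\QQ$-divisor $D$ we write $\OO_Y(D)$ for $\OO_Y(\lfloor D\rfloor)$. Put
$$\tA=\bigoplus_{m\in\sigma_M^\vee}\OO_Y(\DD(m))\chi^m,\qquad \tX=\spec_Y\tA,\qquad A[Y,\DD]=H^0(Y,\tA),$$
and let $\pi:\tX\to Y$ be the structure morphism.

\begin{theorem}\label{AH}
Every affine $\TT$-variety is of the form $X=\spec A[Y,\DD]$ with $\DD$ smooth. For such a presentation the following hold.
\begin{enumerate}[(i)]
\item The variety $\tX$ is normal, and the natural morphism $\varphi:\tX\to X$ is proper and birational. The complexity of $X$ is $\dim Y$.
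\item $X$ has rational singularities if and only if $H^i(Y,\OO_Y(\DD(m)))=0$ for all $i>0$ and all $m\in\sigma_M^\vee$.
\end{enumerate}
\end{theorem}

The presentation and (i) are due to Altmann and Hausen \cite{AH06}. The reduction to smooth $\DD$ and (ii) are Corollary 1.13 and Theorem 2.9 in \cite{Lie09}.

We write $A=A[Y,\DD]$ and $Y_0=\spec A^{\TT}$. Since $A^\TT=H^0(Y,\OO_Y)$, there is a projective morphism $Y\to Y_0$.

\begin{lemma}\label{fibers}
The morphism $\varphi$ is projective. If the fibers of $Y\to Y_0$ have dimension at most one, then so do the fibers of $\varphi$.
\end{lemma}

\begin{proof}
The morphism $(\pi,\varphi):\tX\to Y\times_{Y_0}X$ is affine because $\pi$ is affine, and proper because $\varphi$ is proper. Hence it is finite, and both assertions follow.
\end{proof}

\subsection{Conic modules}

Let $\widehat M$ be a lattice, let $C\subseteq\widehat M_\QQ$ be a polyhedral cone of full dimension, and let $S=k[C\cap\widehat M]$. For $v\in\widehat M_\QQ$, the \emph{conic module} $S_v$ is the span of the monomials $\chi^w$ with $w\in\widehat M$ and $w+v\in C$; see \cite{BG03}. It is a finitely generated reflexive $S$-module of rank one. Its isomorphism class depends only on $v$ modulo $\widehat M$, and only finitely many classes occur. Allowing real vectors $v$ gives no further modules.

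The following is \cite[Theorem 6.1]{FMS19}. The finiteness of the global dimension was also proved in \cite{SVdB17}.

\begin{theorem}\label{FMS}
Let $F$ be a finite direct sum of conic $S$-modules in which every isomorphism class occurs. Then $\gl\End_S(F)=\dim S$.
\end{theorem}

\subsection{Morphisms with one-dimensional fibers}

\begin{notation}\label{setup}
Let $f:Z\to X=\spec A$ be a projective birational morphism of varieties whose fibers have dimension at most one. Assume that
$$H^0(Z,\OO_Z)=A\qquad\text{and}\qquad H^1(Z,\OO_Z)=0 .$$
We fix a line bundle $\cL$ which is very ample over $X$, and abbreviate $H^i(Z,-)$ to $H^i(-)$.
\end{notation}

In this setting $H^i$ vanishes on coherent sheaves for $i\geq2$. Hence \emph{the vanishing of $H^1$ passes from a coherent sheaf to its quotients}. In particular, $H^1$ vanishes on globally generated coherent sheaves. We use both facts freely.

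The next lemma is due to Van den Bergh \cite[\S 3.2]{VdB04}. We recall the argument.

\begin{lemma}\label{vdb}
In Notation \ref{setup}, there is a globally generated vector bundle $\cV=\OO_Z\oplus\cN$ with the following properties.
\begin{enumerate}[(i)]
\item $H^1(\sEnd\,\cV)=0$.
\item If $\cP$ is coherent and $H^0(\cV^\vee\otimes\cP)=H^1(\cV^\vee\otimes\cP)=0$, then $\cP=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A system of $r$ generators of the $A$-module $H^1(\cL^{-1})$ defines an extension
$$0\to\cL^{-1}\to\cN^\vee\to\OO_Z^{r}\to0$$
with $H^1(\cN^\vee)=0$. The dual bundle $\cN$ is an extension of $\cL$ by $\OO_Z^r$, so it is globally generated. Thus $\sEnd\,\cV$ is a quotient of a sum of copies of $\cV^\vee$, which gives (i).

In (ii), the sheaves $\cP$ and $\cN^\vee\otimes\cP$ have no cohomology, hence neither does $\cL^{-1}\otimes\cP$. So $\cP$ is $0$-regular in the sense of Castelnuovo and Mumford, and therefore globally generated. As $H^0(\cP)=0$, we get $\cP=0$.
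\end{proof}

\section{Noncommutative resolutions of $\TT$-varieties}

\subsection{Conic sheaves}

In this subsection $\DD=\sum_{j=1}^\ell\Delta_j\cdot D_j$ is a smooth polyhedral divisor, and the complexity is arbitrary.

\begin{definition}
For $u\in M_\QQ$ and $c\in\QQ^\ell$, consider
$$\bigoplus_{m\in M,\ m+u\in\sigma^\vee}\OO_Y\Big(\DD(m+u)+\sum_j c_jD_j\Big)\chi^m .$$
By superadditivity of $\DD$, this is a quasi-coherent $\tA$-module. The corresponding sheaf on $\tX$ is the \emph{conic sheaf} $\cF_{u,c}$. Note that $\cF_{0,0}=\OO_{\tX}$.
\end{definition}

\begin{proposition}\label{conic}
Conic sheaves are coherent and reflexive of rank one. There is a finite direct sum $\cF$ of conic sheaves, one of which is $\OO_{\tX}$, such that
$$\gl(\sEnd\,\cF)_z\leq\dim X\qquad\text{for all } z\in\tX .$$
\end{proposition}

\begin{proof}
We use the toric charts of \cite[Example 2.1]{Lie09}. Let $e=\dim Y$ and let $y\in Y$ be a closed point. Renumber the $D_j$ so that those through $y$ are $D_1,\dots,D_s$. Choose an affine neighborhood $U$ of $y$ which misses the other $D_j$, together with an \'etale morphism $t=(t_1,\dots,t_e):U\to\AF^e$ such that $D_i\cap U=\operatorname{div}(t_i)$ for $i\leq s$. Put $h'_i=h_i$ for $i\leq s$ and $h'_i=0$ for $i>s$. Let $\widehat M=M\oplus\ZZ^e$,
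$$C=\{(m,r)\in\widehat M_\QQ : m\in\sigma^\vee,\ r_i+h'_i(m)\geq0\ \text{ for all } i\},$$
and $S=k[C\cap\widehat M]$. Then $\dim S=\dim X$. For $(u,b)\in\widehat M_\QQ$ we have
$$S_{(u,b)}=\bigoplus_{m\in M,\ m+u\in\sigma^\vee}k[t]\cdot\prod_{i=1}^e t_i^{-\lfloor h'_i(m+u)+b_i\rfloor}\,\chi^m .$$
Comparing with the definition gives
\begin{equation}\label{chart}
H^0(\pi^{-1}(U),\cF_{u,c})=\OO(U)\otimes_{k[t]}S_{(u,b)},\qquad b=(c_1,\dots,c_s,0,\dots,0).
\end{equation}
In particular, the coordinate ring $S'$ of $\pi^{-1}(U)$ is \'etale over $S$, and on this chart $\cF_{u,c}$ is the pullback of a conic module. This proves the first assertion.

The isomorphism class of $S_{(u,b)}$ does not depend on the $b_i$ with $i>s$. So every class of conic $S$-modules appears in \eqref{chart}. Cover $Y$ by finitely many such sets $U$. For each of them and each class of conic modules, choose a conic sheaf which realizes that class. Let $\cF$ be the direct sum of $\OO_{\tX}$ and all the chosen sheaves.

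On each chart $\cF$ is the pullback of a module $F$ as in Theorem \ref{FMS}. Its endomorphism ring there is $\Gamma'=S'\otimes_S\Gamma$, where $\Gamma=\End_S(F)$. Let $P$ be a $\Gamma'$-module. By flatness and Theorem \ref{FMS}, the $\Gamma'$-module $S'\otimes_SP$ has projective dimension at most $\dim X$. Since $S'$ is \'etale over $S$, the multiplication $S'\otimes_SS'\to S'$ splits as a map of bimodules. Hence $P$ is a direct summand of $S'\otimes_SP$, and $\gl\Gamma'\leq\dim X$. This bound passes to the stalks.
\end{proof}

\subsection{A descent theorem}

Throughout this subsection we use Notation \ref{setup}. The following lemma is the inductive step of the construction.

\begin{lemma}\label{ext}
Let $\cU$ and $\cQ$ be coherent sheaves on $Z$. Assume that $\sHom(\cU,\cQ)$ is globally generated and that $H^1(\sEnd\,\cU)=H^1(\sEnd\,\cQ)=0$. Then there is a locally split exact sequence
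$$0\to\cU^{s}\to\cE\xrightarrow{\ p\ }\cQ\to0$$
such that $H^1(\sEnd(\cU\oplus\cE))=0$.
\end{lemma}

\begin{proof}
Choose generators $\xi_1,\dots,\xi_s$ of the $A$-module $H^1(\sHom(\cQ,\cU))$. Together they form a class in $H^1(\sHom(\cQ,\cU^s))$, which defines a locally split extension $\cE$. We obtain exact sequences
\begin{gather*}
0\to\sHom(\cQ,\cU)\to\sHom(\cE,\cU)\to(\sEnd\,\cU)^s\to0,\\
0\to(\sEnd\,\cU)^s\to\sHom(\cU,\cE)\to\sHom(\cU,\cQ)\to0 .
\end{gather*}
The image of the connecting map of the first sequence contains the $\xi_j$. Hence $H^1(\sHom(\cE,\cU))=0$. The second sequence shows that $H^1(\sHom(\cU,\cE))=0$, and that every global map $\cU\to\cQ$ lifts to $\cE$.

It remains to treat $\sEnd\,\cE$. Let $\cI\subseteq\sEnd\,\cE$ be the image of the composition map
$$\sHom(\cU,\cE)\otimes\sHom(\cE,\cU)\to\sEnd\,\cE .$$
It is a two-sided ideal. We show that $H^1$ vanishes on $\cI$ and on $\sEnd\,\cE/\cI$.

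Let $\alpha_1,\dots,\alpha_q\in\Hom(\cU,\cE)$ consist of the $s$ inclusions of $\cU$ in $\cE$ and of lifts of finitely many sections which generate $\sHom(\cU,\cQ)$. By the second sequence, the $\alpha_j$ generate the sheaf $\sHom(\cU,\cE)$ as a right module over $\sEnd\,\cU$. Therefore
$$\sHom(\cE,\cU)^q\to\cI,\qquad(\gamma_j)\mapsto\sum_j\alpha_j\gamma_j,$$
is surjective, and $H^1(\cI)=0$.

Next let $\iota:\cQ\to\cE$ be a local section of $p$. The difference of two such sections factors through $\cU^s$. So the local maps $\theta\mapsto\iota\theta p$ glue to a morphism
$$\sEnd\,\cQ\to\sEnd\,\cE/\cI .$$
Since $1-\iota p$ lies in $\cI$, every local endomorphism $\eta$ of $\cE$ is congruent to $\iota(p\eta\iota)p$ modulo $\cI$. Thus the morphism is surjective, and $H^1(\sEnd\,\cE/\cI)=0$.
\end{proof}

\begin{theorem}\label{descent}
In Notation \ref{setup}, let $\cF_1=\OO_Z,\cF_2,\dots,\cF_n$ be torsion free coherent sheaves with $\sEnd\,\cF_i=\OO_Z$ for all $i$. Assume that every stalk of $\sEnd(\bigoplus_i\cF_i)$ has global dimension at most $g$, where $g\geq1$. Then there is a finitely generated torsion free $A$-module $G$, having $A$ as a direct summand, such that
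$$\gl\End_A(G)\leq g+2 .$$
\end{theorem}

\begin{proof}
\emph{Step 1: construction.} Let $\cV$ be as in Lemma \ref{vdb}. We construct globally generated sheaves $\cT_1,\dots,\cT_n$ such that $\cU_i=\cT_1\oplus\dots\oplus\cT_i$ satisfies $H^1(\sEnd\,\cU_i)=0$. Put $a_1=0$ and $\cT_1=\cQ_1=\cV$. For $i>1$ put
$$\cQ_i=\cF_i\otimes\cL^{a_i}\otimes\cV,$$
with $a_i$ so large that $\sHom(\cU_{i-1},\cQ_i)$ is globally generated. Since $\sEnd\,\cF_i=\OO_Z$, we have $\sEnd\,\cQ_i=\sEnd\,\cV$. So Lemma \ref{ext} applies and gives a locally split sequence
\begin{equation}\label{Ti}
0\to\cU_{i-1}^{s_i}\to\cT_i\to\cQ_i\to0
\end{equation}
with $H^1(\sEnd\,\cU_i)=0$. The sheaf $\cQ_i$ is globally generated, because $\OO_Z$ is a summand of $\cU_{i-1}$. As $\cU_{i-1}$ is globally generated and has no $H^1$, the sheaf $\cT_i$ is globally generated too.

Set
$$\cT=\cU_n,\qquad\cR=\sEnd\,\cT,\qquad\Lambda=H^0(\cR),\qquad G=H^0(\cT).$$
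Locally $\cT$ is a direct sum of copies of the $\cF_i$, each occurring at least once. By Morita equivalence, the stalks of $\cR$ have global dimension at most $g$. The module $G$ is finitely generated and torsion free, and $A$ is a summand of it.

The map $f^*G\to\cT$ is surjective and is an isomorphism at the generic point. Hence $\cT$ is the quotient of $f^*G$ by its torsion. So every endomorphism of $G$ comes from a unique endomorphism of $\cT$, that is, $\End_A(G)=\Lambda$.

\smallskip
\emph{Step 2: lifting a resolution to $Z$.} The ring $\Lambda$ is finite over $A$. So it suffices to bound the projective dimension of a finitely generated right $\Lambda$-module $P$. Choose a free resolution
$$\cdots\to\Lambda^{b_1}\to\Lambda^{b_0}\to P\to0 .$$
Its matrices define a complex $\cT^{b_\bullet}$, and so a complex $\cC_\bullet=\sHom(\cT,\cT^{b_\bullet})$ of free right $\cR$-modules with $H^0(\cC_\bullet)=\Lambda^{b_\bullet}$ and $H^1(\cC_j)=0$. We claim that $\cC_\bullet$ is exact in all degrees $j\geq2$.

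Let $\cB_j\subseteq\cZ_j\subseteq\cC_j$ be the boundaries and the cycles, and let $\cH_j=\cZ_j/\cB_j$. We have $H^1(\cB_j)=0$. For $j\geq1$ the map $H^0(\cC_{j+1})\to H^0(\cZ_j)$ is onto and factors through $H^0(\cB_j)$. This gives both $H^0(\cH_j)=0$ and $H^1(\cZ_{j+1})=0$. Consequently $\cH_j$ has no cohomology for $j\geq2$.

Fix $j\geq2$. For a coherent sheaf $\cP$, let $\Phi(\cP)$ be the $j$-th homology sheaf of $\sHom(\cP,\cT^{b_\bullet})$. The contravariant functor $\Phi$ takes locally split short exact sequences to short exact sequences. The sheaves $\Phi(\cT_i)$ are summands of $\cH_j$, so they have no cohomology. By \eqref{Ti}, the same is true of
$$\Phi(\cQ_i)=\cV^\vee\otimes\cL^{-a_i}\otimes\Phi(\cF_i).$$
Lemma \ref{vdb}(ii) now gives $\Phi(\cF_i)=0$ for all $i$. Since $\cT$ is locally a sum of the $\cF_i$, we get $\cH_j=\Phi(\cT)=0$, as claimed.

\smallskip
\emph{Step 3: the bound.} Let $\cK_j$ be the cokernel of $\cC_{j+1}\to\cC_j$. By Step 2, for $j\geq1$ we have exact sequences of $\cR$-modules
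\begin{equation}\label{Kj}
0\to\cK_{j+1}\to\cC_j\to\cK_j\to0 .
\end{equation}
Thus $\cK_{g+1}$ is a $g$-th syzygy of $\cK_1$, and so it is locally projective. It follows that \eqref{Kj} is locally split for all $j\geq g+1$.

A local $\cR$-linear map $\cK_{g+2}\to\cK_{g+3}$ therefore extends to $\cC_{g+1}$, and then lifts to $\cC_{g+3}$. Hence $\sHom_\cR(\cK_{g+2},\cK_{g+3})$ is a quotient of $\sHom_\cR(\cC_{g+1},\cC_{g+3})$. The latter is a sum of copies of $\cR$, so
$$H^1(\sHom_\cR(\cK_{g+2},\cK_{g+3}))=0 .$$
Therefore \eqref{Kj} splits globally for $j=g+2$, and $H^0(\cK_{g+2})$ is a projective $\Lambda$-module. By exactness of $\cC_\bullet$ in degrees $g+1$ and $g+2$, this module is the kernel of $\Lambda^{b_{g+1}}\to\Lambda^{b_g}$. So $P$ has projective dimension at most $g+2$.
\end{proof}

\subsection{Rational singularities}

For the converse we use a trace argument, which does not involve the torus. Statements of this kind, under further hypotheses, are proved in \cite{StVdB08} and \cite[Theorem 3.11]{DITV15}. We rely on the following criterion of Kov\'acs \cite[Theorem 1]{Kov00}: if $\psi:W\to X$ is a desingularization and $\OO_X\to R\psi_*\OO_W$ has a left inverse in the derived category, then $X$ has rational singularities.

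\begin{lemma}\label{trace}
If a normal affine variety $X=\spec A$ has a noncommutative resolution, then it has rational singularities.
\end{lemma}

\begin{proof}
Let $\Lambda=\End_A(G)$ be the resolution, let $K$ be the fraction field of $A$, and put $G_K=G\otimes_AK$. Since $G$ is faithful, $r=\dim_KG_K$ is positive. Fix a desingularization $\psi:W\to X$ and a finite affine cover of $W$. Let $O^\bullet$ and $P^\bullet$ be the ordered \v{C}ech complexes of $\OO_W$ and of $\OO_W\otimes_A\Lambda$.

Then $P^\bullet$ is a bounded complex of right $\Lambda$-modules with finitely generated cohomology. As $\gl\Lambda<\infty$, there is a quasi-isomorphism $F^\bullet\to P^\bullet$ from a bounded complex of finitely generated projective modules. We have maps of complexes of $A$-modules
$$O^\bullet\to\Hom^\bullet_\Lambda(P^\bullet,P^\bullet)\to\Hom^\bullet_\Lambda(F^\bullet,P^\bullet)\leftarrow\Hom^\bullet_\Lambda(F^\bullet,F^\bullet).$$
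The first is given by the cup product, and the last is a quasi-isomorphism. The class of $1$ corresponds to the class of the identity of $F^\bullet$.

For $\theta\in\End_\Lambda(F^i)$, let $\tr\theta$ be its trace on the $K$-vector space $F^i\otimes_\Lambda G_K$. It lies in $A$, because $\theta$ is integral over $A$ and $A$ is normal. The alternating sum of these traces vanishes on coboundaries, so it is a map of complexes $\Hom^\bullet_\Lambda(F^\bullet,F^\bullet)\to A$.

Altogether we obtain a morphism $O^\bullet\to A$ in the derived category of $A$-modules. It sends $1$ to the Euler characteristic of $F^\bullet\otimes_\Lambda G_K$. Since $\psi$ is birational, $F^\bullet\otimes_AK$ is homotopy equivalent to $\Lambda\otimes_AK$, so this Euler characteristic is $r$. Dividing by $r$ gives the left inverse required by Kov\'acs' criterion.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{main}
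Let $X=\spec A$ with $A=A[Y,\DD]$, where $\DD$ is a smooth $\sigma$-polyhedral divisor. Assume that the fibers of $Y\to Y_0$ have dimension at most one. Then the following are equivalent.
\begin{enumerate}[(i)]
\item $X$ has a noncommutative resolution.
\item $X$ has rational singularities.
\item $H^1(Y,\OO_Y(\DD(m)))=0$ for all $m\in\sigma_M^\vee$.
\end{enumerate}
If they hold, there is a finitely generated torsion free $A$-module $G$, having $A$ as a direct summand, with $\gl\End_A(G)\leq\dim X+2$.
\end{theorem}

\begin{proof}
Lemma \ref{trace} shows that (i) implies (ii), and Theorem \ref{AH} shows that (ii) implies (iii).

Assume (iii). Since $\pi$ is affine, $H^0(\tX,\OO_{\tX})=A$ and
$$H^1(\tX,\OO_{\tX})=\bigoplus_{m\in\sigma_M^\vee}H^1(Y,\OO_Y(\DD(m)))=0 .$$
By Lemma \ref{fibers}, the morphism $\varphi:\tX\to X$ is then as in Notation \ref{setup}. The conic sheaves of Proposition \ref{conic} are reflexive of rank one on a normal variety, so each has $\OO_{\tX}$ as its sheaf of endomorphisms. Theorem \ref{descent} with $g=\dim X$ gives the module $G$, and hence (i).
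\end{proof}

\subsection{Reflexive resolutions}

\begin{proposition}\label{refl}
Let $X$ satisfy the hypothesis and the equivalent conditions of Theorem \ref{main}. Assume that $\omega_{\tX}$ is generated by global sections at the generic point of every prime divisor contracted by $\varphi$. Then the module $G$ can be chosen reflexive. This applies in particular if $\varphi$ contracts no divisor, or if $\omega_{\tX}$ is trivial.
\end{proposition}

\begin{proof}
We keep the notation of the proof of Theorem \ref{descent}. Here $\cT$ and $\cR$ are reflexive. Since $A$ is normal, $\End_A(G^{**})=\Lambda^{**}$, where $*$ denotes the $A$-dual. So it suffices to show that $\Lambda$ is reflexive, and then to replace $G$ by $G^{**}$.

The image of a contracted prime divisor has codimension exactly two. Let $\mathfrak p$ be its generic point, and let $Z$ be the normal surface $\tX\times_X\spec A_{\mathfrak p}$. The trace form identifies $\cR$ with its dual, as $\cR$ is a matrix algebra in codimension one. Hence generators of $H^0(Z,\omega_Z)$ define a map
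$$\cR^q\to\sHom(\cR,\omega_Z)$$
on $Z$. By hypothesis the support of its cokernel contains no exceptional curve, so it is finite over $A_{\mathfrak p}$. It follows that $H^1(Z,\sHom(\cR,\omega_Z))=0$.

On the surface $Z$ the sheaf $\cR$ is Cohen--Macaulay and has no higher cohomology. Grothendieck duality therefore gives
$$\Ext^i_{A_{\mathfrak p}}(\Lambda_{\mathfrak p},\omega_{A_{\mathfrak p}})=H^i(Z,\sHom(\cR,\omega_Z))=0\qquad\text{for } i>0 .$$
So $\Lambda_{\mathfrak p}$ is maximal Cohen--Macaulay, and in particular reflexive.

Now view an element of $\Lambda^{**}$ as a rational section of $\cR$. It lies in the localization of $\Lambda$ at every prime of height one and at every $\mathfrak p$ as above. Hence it is regular along every prime divisor of $\tX$. Since $\cR$ is reflexive, it belongs to $\Lambda$.
\end{proof}

\section{$\TT$-varieties of complexity one and two}

When $Y$ is a curve, every proper polyhedral divisor is smooth and the hypothesis of Theorem \ref{main} is automatic. The criterion becomes numerical.

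\begin{corollary}\label{c1}
Let $X=\spec A[Y,\DD]$ be a $\TT$-variety of complexity one. The following are equivalent.
\begin{enumerate}[(i)]
\item $X$ has a noncommutative resolution.
\item $X$ has rational singularities.
\item Either $Y$ is affine, or $Y=\PP^1$ and $\deg\lfloor\DD(m)\rfloor\geq-1$ for all $m\in\sigma_M^\vee$.
\end{enumerate}
\end{corollary}

\begin{proof}
Condition (iii) of Theorem \ref{main} always holds for affine $Y$. For projective $Y$, the case $m=0$ forces $Y=\PP^1$, and a line bundle on $\PP^1$ has no $H^1$ exactly when its degree is at least $-1$. Compare \cite[Corollary 2.11]{Lie09}.
\end{proof}

\begin{corollary}\label{c2}
Let $X=\spec A$ be a $\TT$-variety of complexity two with $A^\TT\neq k$. Then $X$ has a noncommutative resolution if and only if it has rational singularities.
\end{corollary}

\begin{proof}
Choose a smooth polyhedral divisor for $X$. Then $Y$ is a surface and $Y\to Y_0$ is not constant. So its fibers have dimension at most one, and Theorem \ref{main} applies.
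\end{proof}

For instance, Corollary \ref{c2} covers every normal affine threefold with a non-trivial $k^*$-action and a non-constant invariant function.

\begin{example}
Let $Y=\PP^1$ and $\DD=\sum_{j=1}^\ell\Delta_j\cdot z_j$, where $\Delta_j\subseteq\sigma$ for all $j$ and $\Delta_1\neq\sigma$. Then $\DD$ is proper and every $\lfloor\DD(m)\rfloor$ is effective. So $X$ has a noncommutative resolution. There is no restriction on $\ell$ or on the denominators of the vertices. By contrast, if $X$ is log terminal, then at most three of the $\Delta_j$ have a non-integral vertex \cite{LS13}.

Suppose moreover that $\sigma$ has full dimension at least two and that $\Delta_1$ lies in its interior. Then $\DD(m)$ is ample for all $m\neq0$, so $\varphi$ contracts no divisor \cite[Corollary 1.6]{Lie09}. By Proposition \ref{refl}, the resolution can be given by a reflexive module.
\end{example}

\begin{example}
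Let $a_1=1$ and $a_2,\dots,a_s\geq1$. The hypersurface
$$X=\{x^2+y^3+z_1^{a_1}z_2^{a_2}\cdots z_s^{a_s}=0\}\subseteq\AF^{s+2}$$
has a noncommutative resolution if and only if $a_i\leq5$ for all $i$.

Indeed, let $M$ be the quotient of $\ZZ^{s+2}$ in which the three monomials have the same degree. It is a lattice of rank $s$, and the grading by $M$ makes $X$ a $\TT$-variety of complexity one. Choose a splitting $m\mapsto(\alpha,\beta,\gamma_1,\dots,\gamma_s)$ of $\ZZ^{s+2}\to M$. Then $Y=\PP^1$ and
$$\DD(m)=\frac{\alpha}{2}\,[0]+\frac{\beta}{3}\,[1]+\min_i\frac{\gamma_i}{a_i}\,[\infty].$$
If all $a_i\leq5$, rounding down lowers the degree by at most $\frac12+\frac23+\frac45<2$, and Corollary \ref{c1} applies. If some $a_i\geq6$, the generic transversal singularity along $x=y=z_i=0$ is $x^2+y^3+z^{a_i}=0$, which is not rational.
\end{example}

Finally, the obstruction found in \cite{DITV15} shows that Corollary \ref{c2} needs the hypothesis $A^\TT\neq k$.

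\begin{example}
Let $k=\mathbb C$, and let $V$ be the blow-up of $\PP^3$ along a smooth cubic curve $E$ in the plane $x_0=0$. The $k^*$-action which rescales $x_0$ lifts to $V$. Let $X=\spec A$ be the cone over $V$ for a sufficiently ample linearized line bundle $L$. It is a fourfold with an effective action of $\TT=(k^*)^2$, and $A^\TT=k$. It has rational singularities, since $H^i(V,L^m)=0$ for $i>0$ and $m\geq0$.

Suppose that $X$ has a noncommutative resolution. Then so does the local ring $R$ of the vertex. By \cite[Theorem 2.5 and Proposition 3.8]{DITV15}, there is a closed subset $B\subseteq\spec R$ of codimension at least two such that the Grothendieck group of finitely generated $R$-modules, modulo the classes of modules supported on $B$, is finitely generated. By the Riemann--Roch theorem for singular schemes \cite[Chapter 18]{Ful98}, the space $\CH_2(R)_\QQ$ is then spanned by the two-dimensional components of $B$ and finitely many other classes.

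On the other hand, \cite[Theorem 3.7]{DITV15} gives
$$\CH_2(R)_\QQ\simeq\CH_1(V)_\QQ\big/\,c_1(L)\cdot\CH_2(V)_\QQ .$$
The group $\CH_2(V)$ has rank two, while $\CH_1(V)$ contains $\operatorname{Pic}^0(E)$, which has infinite rank. This contradiction shows that $X$ has no noncommutative resolution.
\end{example}

\end{document}
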